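\documentclass[11pt, a4paper, oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\st}{\::\:}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
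\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Two-sided concentration inequalities]{Two-sided moment bounds and
concentration inequalities for Young towers with arbitrary tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to constants, the best concentration inequality for
separately Lipschitz functions on a mixing Young tower. This is done for every
tower, every sequence of Lipschitz constants and every level of deviation, with
no assumption on the tails of the return time. The worst function is always a
weighted Birkhoff sum of one fixed indicator function. We compute its quantiles
and all its moments, with constants that do not depend on the exponent.
\end{abstract}

\maketitle

\section{Statement of results}

Let $T$ be a map on a metric space $X$, preserving a probability measure $\mu$,
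and let $K(x_0,\dotsc,x_{n-1})$ be a function which is $L_i$-Lipschitz in its
$i$-th variable. A concentration inequality bounds the fluctuations of
$K(x,Tx,\dotsc,T^{n-1}x)$ in terms of the sequence $L=(L_i)$ alone. For systems
modelled by Young towers, such inequalities have been obtained for one class of
return times after another (exponential, polynomial, stretched exponential),
and they involve a few $\ell^r$ norms of $L$. They are typically sharp when the
$L_i$ are all equal and the tails of the return time are regular, but not in
general. In this paper, we find the best inequality for each tower and each
sequence $L$.

\medskip

We use the towers of~\cite{You99,GM14}, written in symbolic form. Let $\cA$ be
a finite or countable alphabet with at least two letters, let $Y=\cA^\N$, and
let $F$ be the shift on $Y$. Fix $\rho\in(0,1)$ and set
$d(y,y')=\rho^{\min\{j \st y_j\neq y'_j\}}$. Let $m$ be an $F$-invariant
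probability measure giving a positive mass $m_\alpha$ to each cylinder
$[\alpha]$, $\alpha\in\cA$. The distortion condition is that
$F_*(1_{[\alpha]}m)=g_\alpha m$ with
\[
  \abs{\log g_\alpha(y)-\log g_\alpha(y')}\leq C_0\, d(y,y').
\]
Each letter has an integer height $h_\alpha\geq1$, and the return time
$\phi(y)=h_{y_0}$ has a finite mean $\bar\phi=\int\phi\dd m$. The tower is
$X=\{(y,i) \st 0\leq i<\phi(y)\}$, with $T(y,i)=(y,i+1)$ if $i+1<\phi(y)$ and
$T(y,i)=(Fy,0)$ otherwise. The probability measure
$\mu=(m\times\text{counting})/\bar\phi$ is invariant and ergodic. The distance
between $(y,i)$ and $(y',i')$ is $d(y,y')$ if $i=i'$, and $1$ otherwise. We
always assume that the tower is mixing, i.e., $\gcd(h_\alpha)=1$. Nothing else
is assumed about $\phi$.

A \emph{weight} is a sequence $L=(L_i)_{i\in\Z}$ of nonnegative numbers
supported in some interval $[0,n)$. We denote by $\cK(L)$ the set of functions
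$x\mapsto K(x,Tx,\dotsc,T^{n-1}x)$, where $K(x_0,\dotsc,x_{n-1})$ is
$L_i$-Lipschitz in $x_i$ for each $i$. Such a function is again written $K$,
and $\E K=\int K\dd\mu$.

\medskip

Let us recall what is known. Chazottes and Gou\"ezel~\cite{CG12} proved that
$K-\E K$ is subgaussian at the scale $\norm{L}_2$ when $\phi$ has exponential
tails, and gave moment bounds for polynomial tails. For
$m(\phi\geq n)=O(n^{-q})$ with $q>1$, Gou\"ezel and
Melbourne~\cite[Theorem~1.9]{GM14} bounded all the moments of $K-\E K$. At the
critical exponents, their estimates are
\begin{equation}
\label{eq:GM}
\begin{aligned}
  \norm{K-\E K}_{L^{2q-2}}&\leq C\norm{L}_2 &&\text{if } q>2,\\
  \Var K&\leq C\norm{L}_2^2\bigl(1+\log(\norm{L}_1/\norm{L}_2)\bigr)
     &&\text{if } q=2,\\
  \mu\{\abs{K-\E K}>t\}&\leq Ct^{-q}\norm{L}_q^q &&\text{if } q<2.
\end{aligned}
\end{equation}
See also~\cite{DM15} for Birkhoff sums and~\cite{KL21} for nonstationary
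dynamics. Dedecker, Gou\"ezel and Merlev\`ede~\cite[Theorem~2.1]{DGM18} then
proved the deviation bound
$Ct^{-q}\norm{L}_q^q+C\exp(-t^2/(C\norm{L}_2^2))$ for $q>2$, and a variant for
$q=2$. They observed that it is sometimes better and sometimes worse
than~\eqref{eq:GM}, depending on $L$. Stretched exponential tails were treated
by Cuny, Dedecker and Merlev\`ede~\cite[Theorem~4.1]{CDM22}.

Our first result identifies the least concentrated element of $\cK(L)$. Fix any
letter $\beta$, and let
\[
  f=1_{[\beta]\times\{0\}}-\mu([\beta]\times\{0\}),\qquad
  S_Lf=\sum_i L_i\, f\circ T^i .
\]
As $f$ is $1$-Lipschitz, the weighted Birkhoff sum $S_Lf$ belongs to $\cK(L)$.
Unless otherwise stated, constants depend only on the tower and on $\beta$.

\begin{thm}
\label{thm:comparison}
On any mixing Young tower, there exists $C>0$ such that, for every weight $L$,
every $K\in\cK(L)$ and every $t>0$,
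\[
  \mu\{\abs{K-\E K}>Ct\}\leq C\mu\{\abs{S_Lf}>t\}.
\]
\end{thm}

Next, we compute these deviations. For a finite nonempty interval $I\subset\Z$
and a sequence $M$, write
\[
  M(I)=\sum_{i\in I}M_i,\qquad \pi(I)=m(\phi=\abs{I}).
\]
We view $\pi$ as an infinite measure on the set of intervals. Up to the factor
$\bar\phi$, the number $\pi(I)$ is the probability that an orbit spends exactly
the time interval $I$ climbing one column of the tower. Note that
$\sum_{I\ni i}\pi(I)=\bar\phi$ for all $i$.

Given a weight $L$, a nondecreasing function $\Theta$ and $s\geq1$, say that
$t>0$ is \emph{$(\Theta,s)$-admissible} if there is a sequence $M$ with
\begin{equation}
\label{eq:admissible}
  0\leq M\leq L,\qquad \norm{L-M}_1\leq t,\qquad
  \sum_I\pi(I)\,\Theta(M(I)/t)\leq s.
\end{equation}
Thus one may discard a part of the weight of total mass $t$, on which the
trivial bound will be used, and the rest is measured by an Orlicz type sum. For
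$s,p\geq1$, set
\[
  \Theta_s(x)=\begin{cases}\cosh(sx)-1&\text{if }x\leq1,\\
                           s(e^s+x)&\text{if }x>1,\end{cases}
  \qquad
  \Psi_p(x)=\begin{cases}\cosh(px)-1&\text{if }x\leq1,\\
                           (ex)^p&\text{if }x>1.\end{cases}
\]
Let $Q_L(s)$ be the infimum of the $(\Theta_s,s)$-admissible numbers, and let
$N_L(p)$ be the infimum of the $(\Psi_p,p)$-admissible numbers. Both depend
only on $L$ and on the distribution of $\phi$.

\begin{thm}
\label{thm:deviations}
On any mixing Young tower, there exists $C>0$ such that, for every weight $L$
and every $s\geq1$,
\begin{align}
  \mu\{\abs{K-\E K}>CQ_L(s)\}&\leq 8e^{-s}
     &&\text{for all }K\in\cK(L),\label{eq:dev_upper}\\
  \mu\{\abs{S_Lf}>t\}&>e^{-s}/C
     &&\text{for all }0<t<Q_L(s)/C.\label{eq:dev_lower}
\end{align}
\end{thm}

\begin{thm}
\label{thm:moments}
On any mixing Young tower, there exists $C>0$ such that, for every weight $L$
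and every $p\in[1,\infty)$,
\[
  C^{-1}N_L(p)\leq\norm{S_Lf}_{L^p}\leq
  \sup_{K\in\cK(L)}\norm{K-\E K}_{L^p}\leq CN_L(p).
\]
\end{thm}

These are dynamical counterparts of the two-sided estimates for sums of
independent variables due to Montgomery-Smith~\cite{MS90},
Lata\l a~\cite{Lat97}, and Hitczenko and Montgomery-Smith~\cite{HMS01}, which
suggested the form of~\eqref{eq:admissible}.

The formula simplifies if the constants are allowed to depend on $p$. We write
$\asymp$ for equality up to such constants. Let $\Phi_p(x)=x^2$ for $x\leq1$
and $\Phi_p(x)=x^p$ for $x>1$.

\begin{cor}
\label{cor:fixed_p}
For every $p\in[1,\infty)$,
\begin{equation}
\label{eq:orlicz}
  \sup_{K\in\cK(L)}\norm{K-\E K}_{L^p}\asymp\norm{S_Lf}_{L^p}\asymp
  \inf\Bigl\{t>0 \st \sum_I\pi(I)\Phi_p(L(I)/t)\leq1\Bigr\}.
\end{equation}
For $p\geq2$, this is comparable to
$\bigl(\sum\pi(I)L(I)^2\bigr)^{1/2}+\bigl(\sum\pi(I)L(I)^p\bigr)^{1/p}$. In
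particular,
\[
  \sup_{K\in\cK(L)}\Var K\asymp\sum_{i,j}L_iL_j\int(\phi-\abs{i-j})_+\dd m.
\]
\end{cor}

\begin{rmk}
The gain over~\cite{GM14} is unbounded even when $m(\phi\geq n)\asymp n^{-q}$.
For $q=2$, the optimal variance bound is $\sum L_iL_j/(1+\abs{i-j})$. If
$L_i=(i+1)^{-3/4}$ for $0\leq i<n$, this stays bounded, while~\eqref{eq:GM}
gives $\log n$. For general $q$, let $L$ be the indicator function of $n$ times
that are sufficiently far apart. The intervals containing two of these times
are then negligible in~\eqref{eq:orlicz}, so the largest $p$-th moment is of
order $n^{p/2}$, for every $p$. A bound in terms of $\ell^r$ norms does not
distinguish this weight from $1_{[0,n)}$, and is therefore at least of order
$n^{p-q+1}$.
\end{rmk}

Taking $L=1_{[0,n)}$, we get the largest possible growth of the moments of the
Birkhoff sums of a centered Lipschitz observable. It is attained by
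$S_nf=\sum_{i=0}^{n-1}f\circ T^i$.

\begin{cor}
\label{cor:birkhoff}
On any mixing Young tower, for $p\geq2$ and $n\geq1$,
\[
  \int\abs{S_nf}^p\dd\mu\asymp
  \Bigl(n\int\phi\cdot(\phi\wedge n)\dd m\Bigr)^{p/2}
  +n\int\phi\cdot(\phi\wedge n)^{p-1}\dd m.
\]
If $m(\phi\geq n)\asymp n^{-q}$ with $q\in(1,2)$, then
$\int\abs{S_nf}^q\dd\mu\asymp n\log n$ for $n\geq2$.
\end{cor}

In~\cite{GM14}, a lower bound of order $n\log n$ is proved under the stronger
assumption $m(\phi\geq n)=Cn^{-q}+O(n^{-q-\epsilon})$.

\begin{rmk}
\label{rmk:stretched}
Since Theorem~\ref{thm:deviations} is two-sided, no deviation inequality for
the class $\cK(L)$ can improve on it, except for the constants. As an
illustration, if $\int e^{a\phi^\gamma}\dd m<\infty$ for some $a>0$ and
$\gamma\in(0,1]$, we check in Paragraph~\ref{subsec:corollaries} that
\[
  Q_L(s)\leq C\bigl(s^{1/2}\norm{L}_2+s^{1/\gamma}\norm{L}_\infty\bigr)
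  \quad\text{and}\quad Q_L(s)\leq Cs^{1/(2\gamma)}\norm{L}_2 .
\]
The first bound is a homogeneous form of the inequality of~\cite{CDM22}. The
second one, for $\gamma=1$, is the subgaussian inequality of~\cite{CG12}.
\end{rmk}

\begin{rmk}
\label{rmk:invertible}
All the results also hold on the natural extension of the tower, where
$Y=\cA^\Z$ and $d(y,y')=\rho^{\min\{\abs{j} \st y_j\neq y'_j\}}$. The only
change is indicated after Lemma~\ref{lem:exchange}. No contraction is needed
between two returns; see~\cite{AMM26} for the relevance of this point. As
usual, the upper bounds pass to H\"older factors of the tower, such as
intermittent maps, while the lower bounds are statements about the tower
itself. Mixing cannot be dropped: if all heights are even, the parity of the
level gives an element of $\cK(1_{[0,n)})$ with fluctuations of order $n$.
\end{rmk}

The proofs do not use renewal sequences of operators, nor any rate of mixing.
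We cut two independent orbits at their common regeneration times, and exchange
the resulting blocks at random. This is described in
Section~\ref{sec:preliminaries}. In Section~\ref{sec:upper}, we deduce an
exponential inequality. The main point there is that the optimal way of
discarding a part of $L$ automatically provides the exponential moments that
are needed to control the blocks. In Section~\ref{sec:lower}, we go in the
other direction: from a single deviation estimate for $S_Lf$, we construct the
part of $L$ to be discarded. The results above are deduced in
Section~\ref{sec:conclusion}.

\section{Preliminaries}
\label{sec:preliminaries}

We write $C$ for a constant that may change from line to line. It never depends
on $L$, $K$, $s$, $t$ or $p$.

\subsection{Independent words}

A word is a finite nonempty string $w=w_1\dotsm w_n$ of letters. Its length is
$\abs{w}=n$, its height is $H(w)=\sum h_{w_j}$, and $[w]\subset Y$ is its
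cylinder. The next lemma is a version of a construction of
Korepanov~\cite{Kor18}, based on the coupling argument of~\cite{You99}. We
include the proof since we need the precise estimates.

\begin{lem}
\label{lem:words}
There are a probability measure $P$ on words and constants $R>0$,
$\xi\in(0,1)$ such that the concatenation of independent words with law $P$ has
law $m$, and such that, for all words $w,w'$ with $\abs{w}=n$, all $j\leq n$
and all $\alpha\in\cA$,
\begin{gather}
  \xi(1-\xi)^{n-1}e^{-Rn}\prod_i m_{w_i}\leq P(w)\leq e^{Rn}\prod_i m_{w_i},
     \label{eq:Pw}\\
  P\{w \st \abs{w}=n,\ w_j=\alpha\}\leq e^R(1-\xi)^{n-1}m_\alpha,
     \label{eq:Pletter}\\
  e^{-R}m[w]m[w']\leq m[ww']\leq e^Rm[w]m[w'].\label{eq:distortion}
\end{gather}
\end{lem}

\begin{proof}
Choose $R$ with $R':=C_0+\rho R<R$. Let $\cC_R$ be the set of probability
densities $v$ on $(Y,m)$ such that $\log v$ is $R$-Lipschitz. They take values
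in $[e^{-R},e^R]$. For $v\in\cC_R$, let
\[
  q_v(\alpha)=\int_{[\alpha]}v\dd m\in[e^{-R}m_\alpha,e^Rm_\alpha],\qquad
  v_\alpha(y)=g_\alpha(y)v(\alpha y)/q_v(\alpha).
\]
Then $F_*(1_{[\alpha]}vm)=q_v(\alpha)v_\alpha m$, and $v_\alpha\in\cC_{R'}$.
Iterating this from $v=1$ gives~\eqref{eq:distortion}. Choose $\xi>0$ with
$1-\xi e^{R'}\geq R'/R$. The function $z\mapsto\log(e^z-\xi)$ is
$(R/R')$-Lipschitz on $[-R',\infty)$, so
$\tilde v_\alpha=(v_\alpha-\xi)/(1-\xi)$ belongs to $\cC_R$.

Consider the following procedure. In the state $v$, draw a letter $\alpha$ with
law $q_v$. Then, with probability $\xi$, end the current word and go to the
state $1$; otherwise, go to the state $\tilde v_\alpha$. The law $\nu_v$ of the
sequence of letters obtained from $v$ satisfies
\[
  \nu_v[\alpha w]=q_v(\alpha)\bigl(\xi\nu_1[w]+(1-\xi)\nu_{\tilde v_\alpha}[w]\bigr).
\]
The measures $vm$ satisfy the same recursion, so $\nu_v=vm$ by induction on the
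length of cylinders. Starting from $v=1$, the successive words are independent
with a common law $P$. Moreover, $P(w)$ is $\xi(1-\xi)^{n-1}$ times a product
of $n$ transition probabilities $q_v(w_i)$. This gives~\eqref{eq:Pw}
and~\eqref{eq:Pletter}.
\end{proof}

\subsection{Random tilings}

By~\eqref{eq:Pletter}, the height $H$ has a finite mean under $P$, which we
denote by $1/\bar u$. By~\eqref{eq:Pw}, its distribution is aperiodic. Let
$u_n$ be the associated renewal sequence. The renewal theorem gives
$u_n\to\bar u$, and we fix $n_0\geq1$ such that
\[
  u_n\geq\bar u/2\quad\text{for all }n\geq n_0.
\]

A \emph{placed word} $W=(k,w)$ occupies the interval $[k,k+H(w))$ of $\Z$, and
we set $P(W)=P(w)$. An \emph{excursion} is a placed letter $\sigma=(k,\alpha)$.
It occupies $I_\sigma=[k,k+h_\alpha)$, and we set $m_\sigma=m_\alpha$, so that
$\pi(I)=\sum_{I_\sigma=I}m_\sigma$. A placed word is made of consecutive
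excursions.

Let $\omega$ be the stationary renewal tiling of $\Z$ by placed words. The left
endpoints of its words are called \emph{cuts}. Each $k$ is a cut with
probability $\bar u$ and, given this event, the words on both sides of $k$ are
independent with law $P$. We write $\sigma\in\omega$ if $\sigma$ is an
excursion in one of the words of $\omega$.

Define $x(\omega)=(y,i)\in X$ as follows: the excursion covering $0$ starts at
$-i$, and $y$ is the sequence of letters from this excursion on. Then
$T^jx(\omega)$ is the point read in the same way at time $j$. The law of
$x(\omega)$ is $T$-invariant. It is bounded by $\sum_{k\geq0}T^k_*m$, where $m$
is placed on $Y\times\{0\}$, so it is absolutely continuous with respect to
$\mu$. By ergodicity, it is equal to $\mu$. We can therefore regard functions
on $X$ as functions of $\omega$. Also, a given string $w$ of letters appears at
a given position with probability $m[w]/\bar\phi$.

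Let $\cH$ be a family of intervals. A collection of excursions \emph{avoids}
$\cH$ if none of them occupies an interval of $\cH$. Since
$\Pbb(\sigma\in\omega)\leq m_\sigma$,
\begin{equation}
\label{eq:avoid}
  \Pbb(\omega\text{ does not avoid }\cH)\leq\pi(\cH).
\end{equation}

\subsection{Exchanging blocks}

Let $\omega'$ be an independent copy of $\omega$, and write $K=K(\omega)$ and
$K'=K(\omega')$. The tilings are mixing, so the pair is ergodic. The common
cuts of $\omega$ and $\omega'$ form a stationary renewal process, with renewal
sequence $u_n^2$ and mean gap $\bar u^{-2}$. A \emph{block} is an interval
$J=[k,k')$ between two consecutive common cuts, together with the words of
$\omega$ and of $\omega'$ that it contains. We number the blocks
$(J_j)_{j\in\Z}$, with $0\in J_0$.

Let $\Pbb_k$ be the probability conditioned on $k$ being a common cut. Under
$\Pbb_k$, the letter $J$ denotes the block starting at $k$. The blocks to the
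right of $k$ are then i.i.d.\ up to translation, and independent of what lies
to the left. For any nonnegative function $\Xi$ of a block (including its
position),
\begin{equation}
\label{eq:palm}
  \E\sum_j\Xi(J_j)=\bar u^2\sum_k\E_k\Xi(J),\qquad
  \E\prod_j(1+\Xi(J_j))\leq\exp\Bigl(\sum_k\E_k\Xi(J)\Bigr).
\end{equation}
For the inequality, expand the product. By the renewal property, the term
corresponding to blocks starting at $k_1<\dots<k_r$ has expectation at most
$\prod_i\E_{k_i}\Xi(J)$.

For $\epsilon\in\{\pm1\}^\Z$, let $\omega^\epsilon$ be the tiling that agrees
with $\omega$ on $J_j$ if $\epsilon_j=1$, and with $\omega'$ on $J_j$ if
$\epsilon_j=-1$. For every fixed $\epsilon$,
\begin{equation}
\label{eq:exchange}
  (\omega^\epsilon,\omega^{-\epsilon})\text{ has the same law as }(\omega,\omega').
\end{equation}
Indeed, an exchange does not modify the common cuts, and the probability of a
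given finite string of consecutive blocks is $\bar u^2$ times the product of
$P(w)$ over all the words it contains. From now on, $\epsilon$ is a sequence of
independent uniform signs, independent of the tilings. Exchanges between two
independent copies are familiar from disagreement percolation~\cite{vdB93}, and
symmetrization of regeneration blocks is used for Markov chains
in~\cite{Ada08}.

\begin{lem}
\label{lem:exchange}
Let $G$ be an event invariant under all exchanges. For $K\in\cK(L)$ and
$\theta>0$,
\[
  \E\bigl(1_Ge^{(1-\rho)\theta(K-K')}\bigr)\leq
  \E\Bigl(1_G\prod_j\cosh(\theta L(J_j))\Bigr).
\]
\end{lem}

\begin{proof}
Fix $\omega,\omega'$ and let
$\tilde K(\epsilon)=K(\omega^\epsilon)-K(\omega^{-\epsilon})$. This bounded
function is odd, hence centered. Changing $\epsilon_j$ does not move the points
read at times to the right of $J_j$. It moves a point read at a time in
$J_{j-r}$, $r\geq0$, by at most $\rho^r$, since each block contains at least
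one letter of each tiling. Hence $\tilde K$ changes by at most $2\delta_j$,
where $\delta_j=\sum_{r\geq0}\rho^rL(J_{j-r})$.

Reveal the signs one at a time. The martingale increment of $\tilde K$
corresponding to $\epsilon_j$ is $\epsilon_j$ times a predictable factor
bounded by $\delta_j$. Therefore
\[
  \E_\epsilon e^{(1-\rho)\theta\tilde K}\leq\prod_j\cosh((1-\rho)\theta\delta_j)
  \leq\prod_j\prod_{r\geq0}\cosh(\theta L(J_{j-r}))^{(1-\rho)\rho^r}
  =\prod_j\cosh(\theta L(J_j)),
\]
by convexity of $\log\cosh$. Integrate over $G$ and use~\eqref{eq:exchange}.
\end{proof}

This is the only place where the regularity of $K$ is used. In the setting of
Remark~\ref{rmk:invertible}, one takes
$\delta_j=\sum_{r\in\Z}\rho^{\abs{r}}L(J_{j-r})$, and $1-\rho$ becomes
$(1-\rho)/(1+\rho)$.

\subsection{Miscellaneous}

L\'evy's inequality and the contraction
principle~\cite[Proposition~2.3 and Theorem~4.4]{LT91} show that, for finitely
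supported real sequences with $\abs{b_j}\leq\abs{a_j}$,
\begin{equation}
\label{eq:levy}
  \Pbb\Bigl(\sup_n\abs[\Big]{\sum_{j\leq n}\epsilon_jb_j}>t\Bigr)\leq
  4\,\Pbb\Bigl(\abs[\Big]{\sum_j\epsilon_ja_j}>t\Bigr).
\end{equation}
We have $\norm{K-\E K}_{L^p}\leq\norm{K-K'}_{L^p}\leq2\norm{K-\E K}_{L^p}$.
Markov's inequality applied to $K'$ gives
\begin{equation}
\label{eq:desym}
  \mu\{\abs{K-\E K}>t+2\norm{K-\E K}_{L^1}\}\leq2\,\Pbb(\abs{K-K'}>t).
\end{equation}
Finally, for $y,z\geq0$ and $\theta\in[0,1]$,
\begin{equation}
\label{eq:cosh}
\begin{gathered}
  \cosh(y+z)\leq e^z\cosh y,\qquad \cosh(\theta y)-1\leq\theta(\cosh y-1),\\
  \cosh(y/2)-1\leq e^{-y/2}(\cosh y-1).
\end{gathered}
\end{equation}
The last inequality follows from $\cosh y-1=4\cosh^2(y/4)(\cosh(y/2)-1)$.

\section{Upper bounds}
\label{sec:upper}

All our upper bounds come from the following exponential inequality.

\begin{prop}
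\label{prop:upper}
There exist $c,C>0$ with the following property. Let $L$ be a weight, let
$\lambda>0$, and let $\cH$ be any family of intervals. Let $G$ be the event
that $\omega$ and $\omega'$ both avoid $\cH$. For $0\leq M\leq L$, set
\[
  \Lambda(M)=\lambda\norm{L-M}_1+\sum_{I\notin\cH}\pi(I)\bigl(\cosh(\lambda M(I))-1\bigr).
\]
Then every $K\in\cK(L)$ satisfies
$\E(1_Ge^{c\lambda(K-K')})\leq e^{C\Lambda(M)}$. Consequently, for all $y>0$,
\begin{equation}
\label{eq:upper}
  \Pbb(\abs{K-K'}>y)\leq2\pi(\cH)+2e^{-c\lambda y+C\Lambda(M)}.
\end{equation}
\end{prop}

The last statement follows from the first one by~\eqref{eq:avoid}, Markov's
inequality and symmetry. The rest of this section is devoted to the first
statement. No constant below depends on $\lambda$ or $\cH$.

\subsection{The optimal truncation}

The intervals that meet the support of $L$ have finite total mass, so $\Lambda$
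is a smooth function on the finite-dimensional compact set $\{0\leq M\leq L\}$.
We may assume that $M$ is a minimizer. If $M_i>0$, then
$\partial\Lambda/\partial M_i\leq0$, that is,
\[
  \sum_{I\ni i,\ I\notin\cH}\pi(I)\sinh(\lambda M(I))\leq1.
\]
If $M_i=0$, the same sum is at most $2$. Indeed, an interval $I\ni i$ with
$M(I)>0$ contains the closest point of the support of $M$ on the left of $i$,
or the closest one on the right.

For an excursion $\sigma$, let $b(\sigma)=\lambda M(I_\sigma)$ if
$I_\sigma\notin\cH$, and $b(\sigma)=0$ otherwise. Define its \emph{cost} as
$\kappa(\sigma)=1+b(\sigma)$. Since $e^b\leq1+2\sinh b$, we obtain
\begin{equation}
\label{eq:local}
  \sum_{\sigma \st i\in I_\sigma}m_\sigma e^{\kappa(\sigma)}\leq C_1:=e(\bar\phi+4)
  \quad\text{for all }i\in\Z.
\end{equation}
This uniform exponential moment replaces any assumption on the tails of $\phi$.
We will transfer it to words, and then to blocks.

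\subsection{The cost of a block}

The cost $\kappa(W)$ of a placed word is the sum of the costs of its
excursions.

\begin{lem}
\label{lem:cost_word}
There exist $\eta_0\in(0,1]$ and $C$ such that, for all $\eta\in[0,\eta_0]$,
all excursions $\sigma$ and all $i\in\Z$,
\[
  \sum_{W\ni\sigma}P(W)e^{\eta\kappa(W)}\leq Cm_\sigma e^{\eta\kappa(\sigma)},
  \qquad
  \sum_{W\text{ covers }i}P(W)e^{\eta_0\kappa(W)}\leq C.
\]
\end{lem}

\begin{proof}
Consider the placed words of length $n$ whose $j$-th excursion is $\sigma$.
Summing over these words,
\[
  \sum P(W)\leq e^R(1-\xi)^{n-1}m_\sigma,\qquad
  \sum P(W)e^{\kappa(W)-\kappa(\sigma)}\leq e^{Rn}C_1^{n-1}m_\sigma.
\]
The first bound is~\eqref{eq:Pletter}. For the second one, use~\eqref{eq:Pw}
and sum over the other $n-1$ excursions, starting with the outermost ones. Each
of them has to cover a point determined by its inner neighbour,
so~\eqref{eq:local} applies. By H\"older's inequality,
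\[
  \sum P(W)e^{\eta_0(\kappa(W)-\kappa(\sigma))}\leq
  e^Rm_\sigma\bigl[(1-\xi)^{1-\eta_0}(e^RC_1)^{\eta_0}\bigr]^{n-1}.
\]
The bracket is less than $1$ if $\eta_0$ is small. Summing over $j\leq n$ and
over $n$ gives the first estimate for $\eta_0$, hence for all smaller $\eta$.
The second estimate follows from the first one and~\eqref{eq:local}.
\end{proof}

A long block may contain many excursions, but it can be covered by few of them.
Let $\Gamma(J)$ be the minimal total cost of a family of excursions of $\omega$
or $\omega'$ that covers the block $J$. If $\sigma\in\omega$, let $J_\sigma$ be
the block containing $\sigma$.

\begin{lem}
\label{lem:cost_block}
There exist $\eta\in(0,1/2]$ and $C$ such that, for every excursion $\sigma$,
\[
  \E\bigl(1_{\sigma\in\omega}\,e^{\eta\Gamma(J_\sigma)}\bigr)\leq
  Cm_\sigma e^{\eta\kappa(\sigma)}.
\]
\end{lem}

\begin{proof}
Condition on the word $W$ of $\omega$ that contains $\sigma$, and let $k_0$ be
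the cut at which it ends. We use the classical alternating scheme for coupling
renewal processes, see~\cite{Lin92}. Let $\omega^{(r)}$ be $\omega$ for even
$r$ and $\omega'$ for odd $r$. For $r\geq1$, let $k_r$ be the first cut of
$\omega^{(r)}$ which is at least $k_{r-1}+n_0$. Let $\cF_0$ be trivial, and let
$\cF_r$ be generated by $\cF_{r-1}$ and the words of $\omega^{(r)}$ up to
$k_r$. Given $\cF_{r-1}$, the tiling $\omega^{(r)}$ is stationary if $r=1$, and
starts afresh at $k_{r-2}\leq k_{r-1}-n_0$ if $r\geq2$.

Say that step $r$ succeeds if $k_{r-1}$ is a cut of $\omega^{(r)}$, hence a
common cut. This event is in $\cF_r$, and its probability given $\cF_{r-1}$ is
at least $\bar u/2$.

The interval $[k_{r-1},k_r)$ is covered by the words of $\omega^{(r)}$ that
cover one of the $n_0$ points of $[k_{r-1},k_{r-1}+n_0)$. Their total cost
$\Gamma_r$ is $\cF_r$-measurable. Given $\cF_{r-1}$, a placed word $W'$
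covering one of these points occurs with probability at most $P(W')$. By
convexity of the exponential and Lemma~\ref{lem:cost_word}, we get
$\E(e^{\eta_0\Gamma_r/n_0}\mid\cF_{r-1})\leq C$. H\"older's inequality then
gives, for $\eta_1=\theta\eta_0/n_0$ with $\theta>0$ small enough,
\[
  \E\bigl(e^{\eta_1\Gamma_r}1_{\text{step $r$ fails}}\mid\cF_{r-1}\bigr)
  \leq C^\theta(1-\bar u/2)^{1-\theta}=:\zeta<1.
\]
Let $\Gamma^+$ be the sum of the $\Gamma_r$ over the steps that precede the
first success. The part of $J_\sigma$ to the right of $W$ can be covered at a
cost at most $\Gamma^+$, and
$\E(e^{\eta_1\Gamma^+}\mid W)\leq\sum_{r\geq0}\zeta^r$.

The same argument, read from right to left, gives a variable $\Gamma^-$ for the
part of $J_\sigma$ to the left of $W$. Then
$\Gamma(J_\sigma)\leq\kappa(W)+\Gamma^++\Gamma^-$. With $\eta=\eta_1/2$, the
Cauchy--Schwarz inequality yields
$\E(e^{\eta\Gamma(J_\sigma)}\mid W)\leq Ce^{\eta\kappa(W)}$. The word $W$ occurs
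with probability $\bar uP(W)$. We conclude by summing over $W\ni\sigma$ with
Lemma~\ref{lem:cost_word}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:upper}}

Let $\theta=\eta/2$. Define $\Xi(J)=\cosh(\theta\lambda M(J))-1$ if the block
$J$ avoids $\cH$, and $\Xi(J)=0$ otherwise. If $J$ avoids $\cH$, then
$\lambda M(J)$ is at most the sum of $b(\sigma)$ over an optimal cover of $J$,
and this cover has at most $\Gamma(J)$ elements. Hence
\[
  \lambda M(J)\leq\Gamma(J),\qquad
  (\lambda M(J))^2\leq\Gamma(J)\sum_{\sigma\text{ in }J}b(\sigma)^2,
\]
where the sum is over the excursions of both tilings. As
$\cosh y-1\leq y^2e^y$, we get for every block
\[
  \Xi(J)\leq\theta^2\Gamma(J)e^{\theta\Gamma(J)}\sum_{\sigma\text{ in }J}b(\sigma)^2
  \leq e^{\eta\Gamma(J)}\sum_{\sigma\text{ in }J}b(\sigma)^2.
\]
By Lemma~\ref{lem:cost_block}, applied to $\omega$ and to $\omega'$,
\[
  \E\sum_j\Xi(J_j)\leq C\sum_\sigma m_\sigma b(\sigma)^2e^{b(\sigma)/2}
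  \leq C\sum_\sigma m_\sigma(\cosh b(\sigma)-1)\leq C\Lambda(M).
\]
The event $G$ is invariant under exchanges. With $c=(1-\rho)\theta$,
Lemma~\ref{lem:exchange}, \eqref{eq:cosh} and~\eqref{eq:palm} give
\[
  \E\bigl(1_Ge^{c\lambda(K-K')}\bigr)\leq
  e^{\theta\lambda\norm{L-M}_1}\,\E\prod_j(1+\Xi(J_j))\leq e^{C\Lambda(M)}.
\]
This completes the proof. \qed

\section{Lower bounds}
\label{sec:lower}

In this section, we fix a weight $L$ and study
$D=S_Lf(\omega)-S_Lf(\omega')$. It is a sum over the blocks:
\[
  D=\sum_jD(J_j),\qquad
  D(J)=\sum_{i\in J}L_i\bigl(1_{(i,\beta)\in\omega}-1_{(i,\beta)\in\omega'}\bigr).
\]
An exchange on $J$ changes the sign of $D(J)$. By~\eqref{eq:exchange},
\begin{equation}
\label{eq:D_signs}
  D\text{ has the same law as }\sum_j\epsilon_jD(J_j).
\end{equation}
Our goal is the following converse to Proposition~\ref{prop:upper}.

\begin{prop}
\label{prop:lower}
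There exist constants $1\leq A\leq B$ with the following property. Let $s\geq1$
and $t>0$ satisfy $\Pbb(\abs{D}>t)\leq e^{-s}/B$, and let
$\cH=\{I \st L(I)>At\}$. Then
\begin{equation}
\label{eq:heavy}
  \pi(\cH)\leq e^{-s}/3,\qquad
  \sum_{I\in\cH}\pi(I)L(I)^p\leq BA^p\,\E\abs{D}^p\quad\text{for all }p\geq1.
\end{equation}
Moreover, there is a sequence $0\leq M\leq L$ such that
\begin{equation}
\label{eq:light}
  \norm{L-M}_1\leq Bt,\qquad
  \sum_{I\notin\cH}\pi(I)\Bigl(\cosh\frac{sM(I)}{Bt}-1\Bigr)\leq s/3.
\end{equation}
\end{prop}

\subsection{Test blocks}

We first show that $D$ detects every excursion.

\begin{lem}
\label{lem:test}
There exist constants $A,C\geq1$ and integers $n_1,n_2$ such that, for each
excursion $\sigma=(k,\alpha)$, there is an event $\cE_\sigma$ with
$\Pbb_{k-n_1}(\cE_\sigma)\geq m_\sigma/C$ on which the block $J$ starting at
$k-n_1$ satisfies
\[
  J\subset I_\sigma+[-n_2,n_2],\qquad\abs{D(J)}\geq L(I_\sigma)/A.
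\]
For fixed $k$, these events are pairwise disjoint.
\end{lem}

\begin{proof}
Fix a letter $\beta'\neq\beta$. Let $z$ be the word made of $n_0+h_\beta$
copies of $\beta'$, and let $n_1=H(z)\geq n_0+h_\beta$. For $\alpha\neq\beta$,
let $w_\alpha=z\alpha z$. Let $w_\beta=zz'z$, where $z'$ is made of $h_\beta+1$
copies of $\beta'$. These words are distinct, they do not contain $\beta$, and
$P(w_\alpha)\geq m_\alpha/C$ by~\eqref{eq:Pw}. When placed at $k-n_1$, the word
$w_\alpha$ ends at a point $k'$ with
$k+h_\alpha+n_1\leq k'\leq k+h_\alpha+n_2$, where $n_2=n_1+H(z')$.

We work under $\Pbb_{k-n_1}$. Let $\cE'$ be the event that $k'$ is a cut of
$\omega'$, and let $\Sigma=\sum_{i\in I_\sigma}L_i1_{(i,\beta)\in\omega'}$. For
$i\in I_\sigma$, the probability that $\cE'$ holds and that $\omega'$ has the
one-letter word $\beta$ at $i$ is
\[
  u_{i-k+n_1}P(\beta)u_{k'-i-h_\beta}\geq(\bar u/2)^2P(\beta)=:2/A.
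\]
Thus $\Pbb_{k-n_1}(\cE')\geq2/A$ and
$\E_{k-n_1}(1_{\cE'}\Sigma)\geq2L(I_\sigma)/A$. Since
$\Sigma\leq L(I_\sigma)$, the event $\cE'\cap\{\Sigma\geq L(I_\sigma)/A\}$ has
probability at least $1/A$. Let $\cE_\sigma$ be its intersection with the
independent event that the word of $\omega$ at $k-n_1$ is $w_\alpha$. On
$\cE_\sigma$, we have $J=[k-n_1,k')$ and $D(J)\leq-\Sigma$.
\end{proof}

\begin{lem}
\label{lem:large}
If $\Pbb(\abs{D}>t)\leq\bar u^2/4$, then
$\pi\{I \st L(I)>At\}\leq C\,\Pbb(\abs{D}>t)$.
\end{lem}

\begin{proof}
Let $v=\Pbb(\abs{D}>t)$, and call a block large if $\abs{D(J)}>t$. If there is
a large block, the sum in~\eqref{eq:D_signs} exceeds $t$ in absolute value for
at least half of the signs. Hence a large block exists with probability at most
$2v$. Under $\Pbb_k$, this probability is at most $2v/\bar u^2\leq1/2$. By the
renewal property, there are at least $r$ large blocks with probability at most
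$2v\cdot2^{1-r}$, so their expected number is at most $4v$.
By~\eqref{eq:palm}, $\sum_k\Pbb_k(\abs{D(J)}>t)\leq4v/\bar u^2$. By
Lemma~\ref{lem:test}, this sum is at least $\pi\{I \st L(I)>At\}/C$.
\end{proof}

\subsection{Exponential moments}

We turn to the blocks of moderate size. Define $s_0$ by
$e^{s_0/2}=8/\bar u^2$.

\begin{lem}
\label{lem:free_energy}
Let $s\geq s_0$ and $t>0$ satisfy $\Pbb(\abs{D}>t)\leq e^{-s}$. Set
$\lambda=s/(4t)$ and $a(J)=\abs{D(J)}\wedge t$. There is a nonnegative sequence
$(\ell_i)_{i\in\Z}$ such that
\[
  \norm{\ell}_1\leq Cs,\qquad
  \sum_k\E_k\Bigl(\bigl(\cosh(\lambda a(J))-1\bigr)e^{-\ell(J)}\Bigr)\leq Cs.
\]
\end{lem}

\begin{proof}
Let
\[
  Z_k=\E_k\prod_{J_j\subset[k,\infty)}\cosh(\lambda a(J_j))
     =\E_k\exp\Bigl(\lambda\sum_{J_j\subset[k,\infty)}\epsilon_ja(J_j)\Bigr),
  \qquad V_k=\log Z_k.
\]
Then $V_k\geq0$, and $V_k=0$ to the right of the support of $L$.

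We first show that $V_k\leq s$, by the argument of
Hoffmann-J\o rgensen~\cite{HJ74}. Under $\Pbb_k$, consider the walk with steps
$\epsilon_ja(J_j)$, for $J_j\subset[k,\infty)$. By~\eqref{eq:levy}
and~\eqref{eq:D_signs}, it leaves $[-t,t]$ with probability at most
$4e^{-s}/\bar u^2$. When it first does, its absolute value is at most $2t$. We
then restart it from $0$ at the current common cut, and so on. By the renewal
property, there are at least $r$ restarts with probability at most
$(4e^{-s}/\bar u^2)^r$. If there are exactly $r$, the total sum is at most
$2(r+1)t$. Since $2\lambda t=s/2$ and $s\geq s_0$,
\[
  Z_k\leq\sum_{r\geq0}e^{(r+1)s/2}(4e^{-s}/\bar u^2)^r\leq2e^{s/2}\leq e^s.
\]

Conditioning on the first block gives
$Z_k=\E_k(\cosh(\lambda a(J))Z_{k+\abs{J}})$. Hence
\[
  \E_k\Bigl(\bigl(\cosh(\lambda a(J))-1\bigr)e^{V_{k+\abs{J}}-V_k}\Bigr)
  =\E_k\bigl(1-e^{V_{k+\abs{J}}-V_k}\bigr)\leq\E_k(V_k-V_{k+\abs{J}}).
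\]
The law of $\abs{J}$ under $\Pbb_k$ does not depend on $k$, and has mean
$\bar u^{-2}$. For each $h$ and $n$, the sum $\sum_{k\geq-n}(V_k-V_{k+h})$
telescopes, and is at most $hs$. Letting $n\to\infty$, we obtain
\begin{equation}
\label{eq:telescope}
  \sum_k\E_k\Bigl(\bigl(\cosh(\lambda a(J))-1\bigr)e^{V_{k+\abs{J}}-V_k}\Bigr)
  \leq s/\bar u^2.
\end{equation}

It remains to bound the increments of $V$ by a nonnegative sequence. Since
$Z_k\geq u_n^2Z_{k+n}$, we have $V_{k+n}\leq V_k+C$ for $n\geq n_0$. Let
$V^*_k=\sup_{j\geq k}V_j$, which is nonincreasing with values in $[0,s]$. Set
$\ell_i=V_i^*-V^*_{i+n_0+1}$. Then $\norm{\ell}_1\leq(n_0+1)s$ and, for
$h\geq1$,
\[
  V_k-V_{k+h}\leq V_k^*-V^*_{k+h+n_0}+C\leq\ell([k,k+h))+C.
\]
Together with~\eqref{eq:telescope}, this proves the lemma.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lower}}

Let $A$ be given by Lemma~\ref{lem:test}. Fix $s_1\geq s_0$ with
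$Ce^{-s_1}\leq1/3$, where $C$ is the constant of Lemma~\ref{lem:large}, and let
$s'=s+s_1\leq(1+s_1)s$. We will take $B\geq e^{s_1}$, so that
$\Pbb(\abs{D}>t)\leq e^{-s'}\leq\bar u^2/4$. The constants $C$ below do not
depend on $B$.

Lemma~\ref{lem:large} gives $\pi(\cH)\leq e^{-s}/3$. It also applies to every
$y\geq t$. Therefore
\[
  \sum_{I\in\cH}\pi(I)(L(I)/A)^p
  =\int_0^\infty py^{p-1}\pi\{I \st L(I)>A(y\vee t)\}\dd y\leq C\,\E\abs{D}^p.
\]
This proves~\eqref{eq:heavy} if $B$ is large enough.

Apply Lemma~\ref{lem:free_energy} with $s'$. Set $\lambda'=s'/(4At)$ and
$\ell'_i=\ell([i-n_2,i+n_2])$, so that $\norm{\ell'}_1\leq Cs'$. If
$I_\sigma\notin\cH$, then on $\cE_\sigma$ we have $a(J)\geq L(I_\sigma)/A$ and
$\ell(J)\leq\ell'(I_\sigma)$. By Lemma~\ref{lem:test},
\begin{equation}
\label{eq:damped}
  \sum_{I\notin\cH}\pi(I)\bigl(\cosh(\lambda'L(I))-1\bigr)e^{-\ell'(I)}\leq Cs'.
\end{equation}

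We remove the factor $e^{-\ell'(I)}$ by a covering argument. Let $U$ be the
union of the intervals $I$ such that $\lambda'L(I)\leq2\ell'(I)$, and let
$M=L1_{\Z\setminus U}$. Cover the finite set of points of $U$ where $L>0$ by a
minimal family of such intervals. By minimality, no integer belongs to three of
them. Hence
\[
  \norm{L-M}_1\leq4\norm{\ell'}_1/\lambda'\leq Ct.
\]
If $M(I)>0$, then $I\not\subset U$, so $\ell'(I)<\lambda'L(I)/2$. The last
inequality in~\eqref{eq:cosh} and~\eqref{eq:damped} give
\[
  \sum_{I\notin\cH}\pi(I)\bigl(\cosh(\lambda'M(I)/2)-1\bigr)\leq Cs.
\]
We have $s/(Bt)\leq(8A/B)\cdot\lambda'/2$. For $B\geq8A$, the second inequality
in~\eqref{eq:cosh} shows that the sum in~\eqref{eq:light} is at most
$(8A/B)Cs$. Thus~\eqref{eq:light} holds if $B$ is large enough. \qed

\subsection{The centering}

A random variable with heavy tails can be close to its mean with high
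probability and still have a large $L^1$ norm. The next lemma excludes this for
$S_Lf$. The reason is that long excursions can only decrease $S_Lf$, so their
contributions to the mean do not cancel.

\begin{lem}
\label{lem:centering}
There exist $v_0,C>0$ such that, if $t>0$ and $\mu\{\abs{S_Lf}>t\}\leq v_0$,
then $\norm{S_Lf}_{L^1}\leq Ct$.
\end{lem}

\begin{proof}
Write $S=S_Lf$. Let $s$ be a large constant, chosen below, and let
$v_0=e^{-s}/(2B)$. Proposition~\ref{prop:lower} applies with $2t$ in place of
$t$. It gives a family $\cH$ with $\pi(\cH)\leq e^{-s}$, and a sequence $M$.
For $\lambda=s/(2Bt)$, we have $\Lambda(M)\leq2s$, so
Proposition~\ref{prop:upper} gives
\[
  \E(1_GD_+)\leq e^{2Cs}/(c\lambda)=:C(s)\,t.
\]
Let $\nu$ be the number of excursions of $\omega$ that occupy an interval of
$\cH$. It is finite, as these intervals meet the support of $L$. Let
$E_r=\E((S-t)_+1_{\nu=r})$. With probability at least $1/2$, the tiling
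$\omega'$ avoids $\cH$ and satisfies $S(\omega')\leq t$. Hence
$E_0\leq2C(s)t$.

We claim that $E_{r+1}\leq E_r/2$. Take $s$ so large that $e^{-s}$ is smaller
than $\bar u/4$, than $m_\beta$, and than all the nonzero numbers $m(\phi=h)$
with $h<n_0$. Let $\sigma=(k,\alpha)$ satisfy $I_\sigma\in\cH$. Then
$\alpha\neq\beta$ and $h_\alpha\geq n_0$. Call \emph{filling} a string $w$ of
letters with $H(w)=h_\alpha$ that avoids $\cH$ when placed at $k$. A sequence
with law $m$, placed at $k$, has a prefix of height $h_\alpha$ with probability
at least $u_{h_\alpha}$. It contains a given excursion $\sigma'$ with
probability at most $\bar\phi\,\Pbb(\sigma'\in\omega)=m_{\sigma'}$. Therefore
\[
  \sum_{w\text{ filling}}m[w]\geq u_{h_\alpha}-\pi(\cH)\geq\bar u/4.
\]

Let $[0,n)$ contain the support of $L$. Partition the event
$\{\sigma\in\omega,\ \nu=r+1\}$ according to the string $w'\alpha w''$ of the
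excursions that meet $[0,n)$, where the displayed letter $\alpha$ is $\sigma$.
The function $S$ is constant on each part. For a filling $w$, consider the
event that $\omega$ contains the string $w'ww''$ at the same position. On this
event $\nu=r$, and $S$ is at least as large as before, because
$\alpha\neq\beta$. By~\eqref{eq:distortion}, its probability is at least
$e^{-4R}m[w]/m_\sigma$ times that of the original part. For fixed $\sigma$,
these events are pairwise disjoint as $(w',w,w'')$ varies. It follows that
\[
  \E\bigl((S-t)_+1_{\sigma\in\omega,\ \nu=r+1}\bigr)\leq
  4e^{4R}\bar u^{-1}m_\sigma E_r.
\]
Summing over $\sigma$, we get $E_{r+1}\leq4e^{4R}\bar u^{-1}e^{-s}E_r$. This
proves the claim if $s$ is large enough.

Since $S$ is centered, $\E\abs{S}=2\E S_+\leq2t+2\sum_rE_r\leq2t+4E_0\leq Ct$.
\end{proof}

\section{Moment and deviation bounds}
\label{sec:conclusion}

\subsection{Moments}

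In this paragraph, we prove Theorem~\ref{thm:moments}. For the upper bound, by
homogeneity, we may assume that $t=1$ is $(\Psi_p,p)$-admissible, with a
sequence $M$, and we have to show that $\norm{K-K'}_{L^p}\leq C$. For $y\geq1$,
set
\[
  \cH_y=\{I \st M(I)>y\},\qquad s=p(1+\log y),\qquad\lambda=s/y.
\]
The function $(1+\log x)/x$ decreases on $[1,\infty)$. Thus $\lambda\leq p$,
and $\lambda x\leq p(1+\log x)$ for $1\leq x\leq y$. It follows that
$\cosh(\lambda x)-1\leq\Psi_p(x)$ for all $x\leq y$, and therefore
$\Lambda(M)\leq2p\leq2s$. By~\eqref{eq:upper}, there is a constant $C_2$ such
that
\[
  \Pbb(\abs{K-K'}>C_2y)\leq2\pi(\cH_y)+2e^{-2s}\leq2\pi(\cH_y)+2y^{-2p}.
\]
Multiplying by $py^{p-1}$ and integrating over $y\geq1$, we obtain
\[
  \E\abs{(K-K')/C_2}^p\leq1+2\sum_{M(I)>1}\pi(I)M(I)^p+2\leq3+2pe^{-p}\leq4.
\]

For the lower bound, assume that $\norm{S_Lf}_{L^p}\leq1$, so that
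$\norm{D}_{L^p}\leq2$. For $t=2eB$, Markov's inequality gives
$\Pbb(\abs{D}>t)\leq e^{-p}/B$. Let $\cH$ and $M$ be given by
Proposition~\ref{prop:lower} with $s=p$, and let $\tau=3Bt=6eB^2$. Consider the
sum $\sum\pi(I)\Psi_p(M(I)/\tau)$. The intervals outside $\cH$ have
$M(I)\leq\tau$, and contribute at most $p/3$ by~\eqref{eq:light}. Since
$\Psi_p(x)\leq e^p+(ex)^p$, the contribution of $\cH$ is,
by~\eqref{eq:heavy}, at most
\[
  1/3+B(2eA/\tau)^p\leq2/3.
\]
Hence $\tau$ is $(\Psi_p,p)$-admissible, and $N_L(p)\leq6eB^2$. \qed

\subsection{Deviations}

In this paragraph, we prove Theorems~\ref{thm:deviations}
and~\ref{thm:comparison}.

Let $t$ be $(\Theta_s,s)$-admissible, with a sequence $M$. Take
$\cH=\{I \st M(I)>t\}$ and $\lambda=s/t$. Then $\pi(\cH)\leq e^{-s}$ and
$\Lambda(M)\leq2s$, so~\eqref{eq:upper} gives
$\Pbb(\abs{K-K'}>Ct)\leq4e^{-s}$. Moreover, $\Psi_1(x/e)\leq\Theta_s(x)/s$ for
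all $x\geq0$. Hence $N_L(1)\leq et$, and $\norm{K-\E K}_{L^1}\leq Ct$ by
Theorem~\ref{thm:moments}. Using~\eqref{eq:desym} and letting $t$ decrease to
$Q_L(s)$, we get~\eqref{eq:dev_upper}.

Conversely, assume that $\mu\{\abs{S_Lf}>t\}\leq v_0e^{-s}$, with
$v_0\leq1/(2B)$ as in Lemma~\ref{lem:centering}. This lemma gives
$\E\abs{D}\leq Ct$. Apply Proposition~\ref{prop:lower} with $2t$ in place of
$t$, and let $\tau=\max(2Bt,\,3AB\,\E\abs{D})\leq Ct$. In the sum
$\sum\pi(I)\Theta_s(M(I)/\tau)$, the intervals outside $\cH$ contribute at most
$s/3$ by~\eqref{eq:light}. Since $\Theta_s(x)\leq s(e^s+x)$ for all $x$, the
contribution of $\cH$ is at most $2s/3$ by~\eqref{eq:heavy}. Hence
$Q_L(s)\leq\tau\leq Ct$. This proves~\eqref{eq:dev_lower}, by contraposition.

Finally, let $C$ be the constant of Theorem~\ref{thm:deviations}, and let
$v=\mu\{\abs{S_Lf}>t\}$. If $Cv\geq e^{-1}$, the inequality of
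Theorem~\ref{thm:comparison} is trivial with the constant $eC$. Otherwise,
consider any $s\geq1$ with $e^{-s}\geq Cv$. By~\eqref{eq:dev_lower}, we have
$Q_L(s)\leq Ct$. By~\eqref{eq:dev_upper}, we get
$\mu\{\abs{K-\E K}>C^2t\}\leq8e^{-s}$. Letting $e^{-s}$ decrease to $Cv$ proves
Theorem~\ref{thm:comparison}. \qed

\subsection{The corollaries}
\label{subsec:corollaries}

In this paragraph, constants may depend on $p$.

\begin{proof}[Proof of Corollary~\ref{cor:fixed_p}]
We have $\Psi_p\asymp\Phi_p$, and $\Phi_p(x/a)\leq\Phi_p(x)/a$ for $a\geq1$.
Taking $M=L$, we see that $N_L(p)$ is at most a constant times the infimum
in~\eqref{eq:orlicz}. Conversely, let $t$ be $(\Psi_p,p)$-admissible, with a
sequence $M$. Since $\Phi_p(x)\leq x$ on $[0,1]$,
\[
  \sum_I\pi(I)\Phi_p\bigl((L-M)(I)/t\bigr)\leq\bar\phi\norm{L-M}_1/t\leq\bar\phi.
\]
As $\Phi_p(x+y)\leq C(\Phi_p(x)+\Phi_p(y))$, we get
$\sum\pi(I)\Phi_p(L(I)/t)\leq C$, so the infimum is at most $Ct$. This
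proves~\eqref{eq:orlicz}. For $p\geq2$, one has $\Phi_p(x)=\max(x^2,x^p)$. The
formula for the variance holds because exactly $(h-\abs{i-j})_+$ intervals of
length $h$ contain both $i$ and $j$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:birkhoff}]
Let $L=1_{[0,n)}$. At most $2(h\vee n)$ intervals of length $h$ meet $[0,n)$.
They all satisfy $L(I)\leq h\wedge n$, and at least $(h\vee n)/2$ of them
satisfy $L(I)\geq(h\wedge n)/2$. Hence
\[
  \sum_I\pi(I)\Phi_p(L(I)/t)\asymp\int(\phi\vee n)\,\Phi_p((\phi\wedge n)/t)\dd m.
\]
Since $(\phi\vee n)(\phi\wedge n)=n\phi$, the first statement follows. The last
integral is equal to
\[
  n\int_0^nt^{-1}\Phi_p'(y/t)\,m(\phi>y)\dd y+\Phi_p(n/t)\int(\phi-n)_+\dd m.
\]
If $m(\phi\geq k)\asymp k^{-q}$ and $p=q\in(1,2)$, this is comparable to
$nt^{-q}(1+\log(n/t))$ for $1\leq t\leq n$. It is of order $1$ for
$t=(n\log n)^{1/q}$, which proves the second statement.
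\end{proof}

\begin{proof}[Proof of the bounds in Remark~\ref{rmk:stretched}]
For all $x\geq0$, we have $\Theta_s(x)\leq2s^2x^2e^{sx^\gamma}$. Also,
$\sum_{\abs{I}=h}M(I)^2\leq h^2\norm{M}_2^2$. If
$t\geq(2s/a)^{1/\gamma}\norm{M}_\infty$, it follows that
\[
  \sum_I\pi(I)\Theta_s(M(I)/t)\leq
  2s^2t^{-2}\norm{M}_2^2\int\phi^2e^{a\phi^\gamma/2}\dd m.
\]
This is at most $s$ when $t\geq Cs^{1/2}\norm{M}_2$. The first bound follows
with $M=L$. For the second one, keep in $M$ only the terms
$L_i\leq s^{-1/(2\gamma)}\norm{L}_2$, and note that
$\norm{L-M}_1\leq s^{1/(2\gamma)}\norm{L}_2$.
\end{proof}

\end{document}
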